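\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{examples}{Examples}[section]

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ext}{Ext}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\boldsymbol{#1}}

\begin{document}

\title{Sharp approximation rates for partial differential equations on compact resistance spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

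\begin{abstract}
We study linear elliptic and parabolic equations with gradient and divergence terms on compact resistance spaces. Given such an equation on one space, and any second space at Gromov--Hausdorff--Prokhorov distance $\eps$, we find an equation of the same type on the second space, with controlled coefficients, whose Green function and heat kernel are uniformly close to the given ones. The error is $O(\eps^{1/2})$ if the first resistance form is local and $O(\eps^{1/4})$ in general, and both exponents are optimal. No cell structure and no smallness of the coefficients is assumed. Along convergent sequences of spaces we obtain norm resolvent convergence and convergence of solutions in energy. For traces on finite subsets we give an explicit scheme of optimal order, which applies in particular to the Sierpinski carpet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

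Resistance forms, \cite{Ki01, Ki03, Ki12}, describe energy on finite networks, metric graphs, trees and many fractals, among them p.c.f. self-similar sets and the planar Sierpinski carpet, \cite{BB89}. Each such form comes with a Hilbert space of vector fields and a gradient, \cite{CS03}, so that one can formulate equations for operators of the type
\[\LL u=\operatorname{div}(a\nabla u)+b\cdot\nabla u-\operatorname{div}(u\hat b)+cu.\]
The vector fields are defined by an abstract completion, and they are typically singular with respect to the volume measure. It is therefore natural to ask whether these equations are limits of equations on simpler spaces, and how fast the solutions converge.

Hinz and Meinert, \cite{HM}, answered the first question for local forms on finitely ramified sets, approximated from within. For coefficients built from piecewise harmonic functions they proved generalized strong resolvent convergence and uniform convergence of solutions along subsequences, \cite[Theorem 5.1]{HM}. For general coefficients they obtained an iterated limit along subsequences, \cite[Theorem 5.2]{HM}. Their proofs use variational convergence, \cite{Hino98, Toelle}, and give no rate. They left open norm resolvent convergence on varying spaces, convergence in energy norm and the case of the Sierpinski carpet, see the introduction and Subsection 6.3 of \cite{HM}.

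Ito, \cite{Ito}, has since treated traces of a local form on finite subsets of a general compact resistance space. For $a=1$, $\hat b=0$ and drifts that are finite sums of continuous multiples of gradients, he proves generalized Mosco convergence and weak convergence of the associated processes under smallness assumptions. More is known when there are no first order terms. Croydon, \cite{Croydon}, showed that convergence of measured resistance spaces implies convergence of the processes, and Cao, \cite{Cao}, showed that convergence of resistance metrics implies $\Gamma$-convergence of the forms. Post and Simmer, \cite{PS}, proved norm resolvent convergence with rates for p.c.f. self-similar sets. Oishi, \cite{Oishi}, obtained polynomial rates for semigroups and heat kernels on general spaces, under two-sided volume bounds and further geometric conditions.

Here we compare two arbitrary compact resistance spaces at Gromov--Hausdorff--Prokhorov distance $\eps$. Our main result, Theorem \ref{T:main}, transfers any equation with $a$ of finite energy and square integrable $b$ and $\hat b$ from the first space to the second. Green functions and heat kernels change uniformly by $O(\eps^{1/2})$ if the first form is local, and by $O(\eps^{1/4})$ in general. Neither exponent can be improved, Propositions \ref{P:half} and \ref{P:quarter}. For more regular coefficients the error is $O(\eps)$, Theorem \ref{T:regular}. In particular, the heat kernel of a resistance form is a locally Lipschitz function of the measured space. Along any convergent sequence of spaces we obtain norm resolvent convergence and convergence in energy, Corollary \ref{C:sequence}. In the setting of \cite{HM} this replaces the iterated limit along subsequences by a single limit in the norm of operators from $L^2$ to the energy space, Corollary \ref{C:HM}. For traces on finite subsets of any compact resistance space we give explicit coefficients for which the error has order $\eps^{1/2}$, whether or not the form is local, Theorem \ref{T:trace}.

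The proofs use functions whose Laplacian is a finite measure, a class studied by Kigami, \cite{Ki03}. Such functions can be written in terms of the resistance metric. This is also the starting point of \cite{Croydon, Oishi}, and it allows us to move them from one space to the other. They form an algebra, so the scalar products of the vector fields they generate are stable too. A minimax argument then transfers arbitrary vector fields. Solutions do not belong to this class in general, but they do after division by a suitable positive function. This is a variant of the classical ground state transform. The explicit scheme uses Whitney's formula for one-forms, \cite{Whitney}, with harmonic functions as barycentric coordinates. Our stability arguments follow the pattern of Schatz, \cite{Schatz}.

Section \ref{S:forms} fixes notation for the first order calculus, and Section \ref{S:equations} discusses the equations and the regularity of their solutions. In Section \ref{S:nearby} we compare functions and vector fields on two spaces. Section \ref{S:varying} contains the approximation theorems, Section \ref{S:discrete} the explicit scheme and Section \ref{S:optimal} the examples that show optimality.

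We abbreviate $\E(f,f)$ to $\E(f)$. Functions are real valued unless a complex spectral parameter is present. In that case all forms are extended bilinearly, $\E(f)$ means $\E(f,f^*)$ with $f^*$ the complex conjugate, and constructions are applied to real and imaginary parts separately.

\section{Resistance forms and vector fields}\label{S:forms}

A \emph{compact resistance space} is a set $X$ with a resistance form $(\E,\F)$, \cite[Definition 2.3.1]{Ki01}, such that $X$ is compact in the metric
\[R(x,y)=\sup\{(f(x)-f(y))^2:\ \E(f)\le1\}.\]
We use the following standard facts, \cite{Ki01, Ki03, Ki12}. Modulo constants, $(\F,\E)$ is a Hilbert space. With the norm $\|f\|_\F=\|f\|_\infty+\E(f)^{1/2}$ the space $\F$ is a Banach algebra, and it is densely and compactly embedded in $C(X)$. Composition with a $1$-Lipschitz function does not increase the energy. The trace of $\E$ on a finite set $V\subset X$ has the form
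\[\E_V(f)=\frac12\sum_{p,q\in V}\omega_V(p,q)(f(p)-f(q))^2\]
with symmetric $\omega_V\ge0$, and its resistance metric is the restriction of $R$. If finite sets $V_m$ increase to a dense set, then $\E_{V_m}(f)\to\E(f)$ for $f\in\F$.

Let $\F\otimes\F$ be the algebra of finite sums of functions $(f\otimes g)(x,y)=f(x)g(y)$ with $f,g\in\F$. We write
\[\partial f=f\otimes1-1\otimes f,\qquad \bar f=\tfrac12(f\otimes1+1\otimes f),\qquad f\wedge g=f\otimes g-g\otimes f.\]
Pointwise on $X\times X$ we have
\begin{equation}\label{E:leibniz}
\partial(fg)=\bar g\,\partial f+\bar f\,\partial g,\qquad f\wedge g=\bar g\,\partial f-\bar f\,\partial g,\qquad \overline{fg}=\bar f\bar g+\tfrac14\partial f\,\partial g.
\end{equation}
Define a linear functional $I$ on $\F\otimes\F$ by $I(f\otimes g)=-\frac12\E(f,g)$. If $F$ vanishes on the diagonal, then expanding $\E_{V_m}$ gives
\begin{equation}\label{E:I}
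I(F)=\lim_m\frac12\sum_{p,q\in V_m}\omega_{V_m}(p,q)F(p,q).
\end{equation}
On such functions $I$ is therefore positive, and $\langle F_1,F_2\rangle=I(F_1F_2)$ is a semi-inner product. We denote its seminorm by $\|\cdot\|$. Note that $\|\partial f\|^2=\E(f)$ and $\|kF\|\le\|k\|_\infty\|F\|$.

The space $\HH$ of \emph{vector fields} is the Hausdorff completion of the antisymmetric elements of $\F\otimes\F$. By the Stone--Weierstrass theorem every symmetric continuous function $k$ on $X\times X$ acts on $\HH$ as a self-adjoint multiplier of norm at most $\|k\|_\infty$. By \eqref{E:leibniz} and \eqref{E:I} this is the space $\HH$ of \cite[Section 2]{HM}, where $\bar g\,v$ is written $g\cdot v$. From \eqref{E:leibniz} we obtain
\begin{align}
2\langle\bar h\,\partial f,\partial g\rangle&=\E(f,gh)+\E(g,fh)-\E(h,fg),\label{E:gamma}\\
\langle f\wedge g,\partial h\rangle&=\E(f,gh)-\E(g,fh)=2\langle\bar g\,\partial f,\partial h\rangle-\E(fg,h).\label{E:wedge}
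\end{align}

The form $\E$ is \emph{local} if $\E(f,g)=0$ whenever $f$ is constant near the support of $g$. In this case the Leibniz rule for energy measures, \cite[Lemma 3.2.5]{FOT}, gives
\[\E(fg)=I\big(\overline{g^2}(\partial f)^2+2\overline{fg}\,\partial f\,\partial g+\overline{f^2}(\partial g)^2\big).\]
By \eqref{E:leibniz} the right hand side equals $\E(fg)+\|\partial f\,\partial g\|^2$. Hence
\begin{equation}\label{E:local}
\|\partial f\,\partial g\|=0,\quad f,g\in\F,\qquad\text{if $\E$ is local.}
\end{equation}

A \emph{measure} is a finite signed Borel measure, and $\|\rho\|_\M$ is its total variation. We identify measures with the linear functionals on $\F$ that are bounded in the supremum norm. Let $\D$ be the space of all $f\in\F$ for which $Lf:=\E(f,\cdot)$ is a measure, and put $\|f\|_\D=\|f\|_\infty+\|Lf\|_\M$. For $f\in\D$ we have
\begin{equation}\label{E:interpol}
\E(f)\le\|f\|_\infty\|Lf\|_\M.
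\end{equation}

\begin{lemma}\label{L:D}\mbox{}
\begin{enumerate}
\item[(i)] $\D$ is an algebra, and $\|fg\|_\D\le2(\|f\|_\infty\|g\|_\D+\|g\|_\infty\|f\|_\D)$.
\item[(ii)] If $\rho$ is a measure with $\rho(X)=0$, then the solutions of $Lf=\rho$ are the functions
\begin{equation}\label{E:potential}
f=\mathrm{const}-\frac12\int_X R(\cdot,y)\,\rho(dy).
\end{equation}
The space $\D$ is dense in $\F$.
\item[(iii)] For $f\in\F$ and $t>0$ there is $f_t\in\D$ with
\[\|f-f_t\|_\infty\le t,\qquad\|Lf_t\|_\M\le\frac{\E(f)}{4t},\qquad\E(f_t)+2t\|Lf_t\|_\M\le\E(f).\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:gamma},
\[\|L(fg)\|_\M\le\|g\|_\infty\|Lf\|_\M+\|f\|_\infty\|Lg\|_\M+2\E(f)^{1/2}\E(g)^{1/2},\]
and (i) follows from \eqref{E:interpol}.

In (ii) the Riesz representation theorem gives a solution $f$, unique up to a constant. Fix $o\in X$, and let $e_x$ solve $Le_x=\delta_x-\delta_o$ with $e_x(o)=0$. Then $\E(e_x-e_y)=R(x,y)$, so that
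\[e_x(y)=\E(e_x,e_y)=\tfrac12\big(R(x,o)+R(y,o)-R(x,y)\big).\]
Now $f(x)-f(o)=\rho(e_x)$ yields \eqref{E:potential}. A function that is $\E$-orthogonal to all $e_x$ is constant, which proves density.

For (iii) let $f_t$ minimize $\E$ on the convex set $\{h\in\F:\|h-f\|_\infty\le t\}$. A minimizer exists by weak compactness. If $k\in\F$ and $\|k\|_\infty\le1$, then $\E(f_t,f\pm tk-f_t)\ge0$. Hence
\[t\|Lf_t\|_\M\le\E(f_t,f-f_t)\le\tfrac14\E(f).\]
Finally, $\E(f)\ge\E(f_t)+2\E(f_t,f-f_t)$.
\end{proof}

\section{Elliptic and parabolic equations}\label{S:equations}

\subsection{Forms and kernels}
Let $\mu$ be a finite positive measure on $X$ with full support. Given a strictly positive $a\in\F$, vector fields $b,\hat b\in\HH$ and a measure $c$, called the \emph{potential}, we consider
\begin{equation}\label{E:Q}
\Q(u,w)=\langle\bar a\,\partial u,\partial w\rangle-\langle b,\bar w\,\partial u\rangle-\langle\hat b,\bar u\,\partial w\rangle-c(uw),\quad u,w\in\F.
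\end{equation}
The forms in \cite[Section 5]{HM} are those with $c=c_0\mu$ and $c_0$ continuous. We say that $\Q$ is \emph{bounded by $K$} if each of
\[\diam X,\quad\mu(X),\quad\|a\|_\F,\quad\|1/a\|_\infty,\quad\|b\|,\quad\|\hat b\|,\quad\|c\|_\M\]
is at most $K$. From now on $C$ denotes positive constants that depend only on $K$ and may change from line to line.

By \eqref{E:leibniz} we can rewrite \eqref{E:Q} as
\begin{equation}\label{E:Q2}
\Q(u,w)=\langle\bar a\,\partial u,\partial w\rangle-\langle\theta,u\wedge w\rangle-\ell(uw),
\end{equation}
where $\theta=\frac12(b-\hat b)$ and $\ell(h)=\frac12\langle b+\hat b,\partial h\rangle+c(h)$. Conversely, let $\theta\in\HH$ and $\ell\in\F^*$ be given, and let $c$ be any measure with $c(X)=\ell(1)$. Then $\ell-c=\E(\gamma,\cdot)$ for some $\gamma\in\F$, and \eqref{E:Q2} takes the form \eqref{E:Q} with $b=\partial\gamma+\theta$ and $\hat b=\partial\gamma-\theta$. In particular, $c$ can always be taken to be a constant multiple of $\mu$.

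If $\Q$ is bounded by $K$, then Young's inequality gives
\begin{equation}\label{E:garding}
\operatorname{Re}\Q(u,u^*)\ge C^{-1}\|u\|_\F^2-C\|u\|_\infty^2.
\end{equation}
For $z\in\mathbb C$ put $\Q_z(u,w)=\Q(u,w)+z\mu(uw)$ and $\langle z\rangle=1+|z|$. We call $z$ \emph{regular} if $u\mapsto\Q_z(u,\cdot)$ is a bijection from $\F$ onto $\F^*$. Since $\F\subset C(X)$ is compact, $\Q_z$ is a compact perturbation of a coercive form. So $z$ is regular as soon as $\Q_z(\cdot,w)=0$ implies $w=0$. For regular $z$ the \emph{Green function} $G_z\in C(X\times X)$ is determined by either of the identities
\[\Q_z(G_z(\cdot,y),w)=w(y),\qquad\Q_z(u,G_z(x,\cdot))=u(x).\]
For a measure $\nu$ the solution of $\Q_z(u,\cdot)=\nu$ is $u=\int G_z(\cdot,y)\,\nu(dy)$.

The next lemma rests on an inequality of the kind used in \cite{HR} and \cite[Proposition 4.1]{HM}.

\begin{lemma}\label{L:sector}
There is $r_0>0$, depending only on $K$, with the following property. If $\Q$ is bounded by $K$ and all balls of radius $2r_0$ have measure at least $v>0$, then there are $z_0,\vartheta,N>0$, depending only on $K$ and $v$, such that every $z$ in the sector $|\arg(z-z_0)|\le\frac\pi2+\vartheta$ is regular and $\|G_z\|_\infty\le N$.
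\end{lemma}

\begin{proof}
Averaging over balls gives $\|u\|_\infty^2\le4r_0\E(u)+2v^{-1}\mu(|u|^2)$. For small $r_0$ and large $z_0$, \eqref{E:garding} then yields $\operatorname{Re}\Q_{z_0}(u,u^*)\ge C^{-1}\|u\|_\F^2$. The values $\Q_{z_0}(u,u^*)$ thus lie in a sector of half-angle less than $\pi/2$. For small $\vartheta$ it follows that $|\Q_z(u,u^*)|\ge N^{-1}\|u\|_\F^2$ on the stated sector, and the Lax--Milgram lemma applies.
\end{proof}

Such a $v$ always exists by compactness. Hence $\Q$ is a closed sectorial form on $L^2(X,\mu)$. If $\LL$ is its generator, then $G_z$ is the kernel of $(z-\LL)^{-1}$, and $e^{t\LL}$ has the \emph{heat kernel}
\begin{equation}\label{E:contour}
p_t(x,y)=\frac1{2\pi i}\int_\Gamma e^{tz}G_z(x,y)\,dz,
\end{equation}
where $\Gamma$ is the boundary of the sector, see \cite[Chapters VI and IX]{Kato}.

\subsection{Gauges and regularity of solutions}

\begin{definition}
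A \emph{gauge} for $\Q$ consists of strictly positive functions $\phi,\psi\in\F$ such that $\Q(\phi,\cdot)$ and $\Q(\cdot,\psi)$ are measures. It is \emph{bounded by $K$} if the total variations of these measures and the $\F$-norms of $\phi^{\pm1}$ and $\psi^{\pm1}$ are at most $K$.
\end{definition}

\begin{lemma}\label{L:gauge}
If $\Q$ is bounded by $K$, then it has a gauge bounded by $C$. If $\hat b=0$, we may take $\phi=1$.
\end{lemma}

\begin{proof}
Let $\beta\in\F$ vanish at some point and solve $\langle\bar a\,\partial\beta,\partial h\rangle=\langle\hat b,\partial h\rangle$ for all $h\in\F$. Then $\|\beta\|_\F\le C$. Put $\phi=e^\beta$. Up to errors bounded by $C\|w\|_\infty$, the expressions
\[\langle\hat b,\bar\phi\,\partial w\rangle,\qquad\langle\hat b,\partial(\phi w)\rangle=\langle\bar a\,\partial\beta,\partial(\phi w)\rangle,\qquad\langle\bar a\bar\phi\,\partial\beta,\partial w\rangle,\qquad\langle\bar a\,\partial\phi,\partial w\rangle\]
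agree. The first two steps use \eqref{E:leibniz}. The last uses \eqref{E:I} and the pointwise bound $|\partial\phi-\bar\phi\,\partial\beta|\le C(\partial\beta)^2$. Hence $|\Q(\phi,w)|\le C\|w\|_\infty$. We construct $\psi$ from $b$ in the same way.
\end{proof}

For strictly positive $\phi,\psi\in\F$ we put
\[S=\tfrac12(\phi\otimes\psi+\psi\otimes\phi),\qquad A=\tfrac12\,\phi\wedge\psi,\qquad\alpha=a\phi\psi,\qquad\zeta=\bar aA+S\theta,\]
and
\begin{align}
B(f,g)&=\langle\bar aS\,\partial f,\partial g\rangle-\langle\zeta,f\wedge g\rangle+\langle\theta,A\,\partial f\,\partial g\rangle,\label{E:B}\\
\sigma(h)&=\ell(\phi\psi h)+2\langle\theta,\bar hA\rangle-\langle\bar a\bar h\,\partial\phi,\partial\psi\rangle-\tfrac12\langle\bar a\,\partial(\phi\psi),\partial h\rangle.\label{E:sigma}
\end{align}
Note that $B$ does not depend on $\ell$. Note also that $\theta$ can be recovered from $\zeta$, and $\ell$ from $\theta$ and $\sigma$.

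\begin{lemma}\label{L:transform}
Suppose that $\|\theta\|$ and the $\F$-norms of $a$, $\phi$ and $\psi$ are at most $K$. Then for $f,g\in\F$,
\begin{gather}
\Q(\phi f,\psi g)=B(f,g)-\sigma(fg),\label{E:transform}\\
\big|B(f,g)-\langle\bar\alpha\,\partial f,\partial g\rangle+\langle\zeta,f\wedge g\rangle\big|\le C\|\partial f\,\partial g\|.\label{E:remainder}
\end{gather}
The functions $\phi,\psi$ form a gauge if and only if $\sigma$ and $\rho:=\langle\zeta,\partial\,\cdot\,\rangle$ are measures.
\end{lemma}

\begin{proof}
Put $u=\phi f$, $w=\psi g$ and $h=fg$. Then
\[u\otimes w=(S+A)\big(\bar h-\tfrac12\partial f\,\partial g+\tfrac12f\wedge g\big).\]
We take antisymmetric and symmetric parts and use \eqref{E:leibniz} and $S=\overline{\phi\psi}-\frac12\partial\phi\,\partial\psi$. This gives
\begin{align*}
u\wedge w&=S\,f\wedge g+A\,(2\bar h-\partial f\,\partial g),\\
\partial u\,\partial w&=S\,\partial f\,\partial g-A\,f\wedge g+\bar h\,\partial\phi\,\partial\psi+\tfrac12\partial(\phi\psi)\,\partial h.
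\end{align*}
Inserting these into \eqref{E:Q2} proves \eqref{E:transform}. The function
\[\bar aS-\bar\alpha=-\tfrac14\partial a\,\partial(\phi\psi)-\tfrac12\bar a\,\partial\phi\,\partial\psi\]
has seminorm at most $C$, so \eqref{E:remainder} follows from the Cauchy--Schwarz inequality. Finally, \eqref{E:transform} gives $\Q(\phi,\psi h)=\rho(h)-\sigma(h)$ and $\Q(\phi h,\psi)=-\rho(h)-\sigma(h)$.
\end{proof}

\begin{lemma}\label{L:regularity}
Let $\Q$ and a gauge $\phi,\psi$ be bounded by $K$, and let $\nu$ be a measure. If $\Q_z(u,\cdot)=\nu$, then $u/\phi\in\D$ and
\[\|u/\phi\|_\D\le C\big(\langle z\rangle\|u\|_\infty+\|\nu\|_\M\big).\]
If $\Q_z(\cdot,w)=\nu$, then $w/\psi$ satisfies the corresponding estimate.
\end{lemma}

\begin{proof}
We have
\[\langle\bar\alpha\,\partial f,\partial g\rangle=\E(f,\alpha g)-\langle\bar g\,\partial\alpha,\partial f\rangle,\qquad\langle\zeta,f\wedge g\rangle=2\langle\zeta,\bar g\,\partial f\rangle-\rho(fg),\]
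and $\|\partial f\,\partial g\|\le2\|g\|_\infty\E(f)^{1/2}$. So Lemma \ref{L:transform} gives
\[|\Q(\phi f,\psi g)-\E(f,\alpha g)|\le C\|f\|_\F\|g\|_\infty.\]
For $f=u/\phi$ this shows that $f\in\D$ and $\|Lf\|_\M\le C(\E(f)^{1/2}+\langle z\rangle\|u\|_\infty+\|\nu\|_\M)$. The first term on the right is absorbed using \eqref{E:interpol}. For the second statement exchange $b$ and $\hat b$.
\end{proof}

\section{Calculus on two nearby spaces}\label{S:nearby}

Let $X'$ be a second compact resistance space, with a finite positive measure $\mu'$ of full support. A prime always marks objects on $X'$.

\begin{definition}
Let $0<\eps\le1$. The spaces $(X,\mu)$ and $(X',\mu')$ are \emph{$\eps$-close} if there are a closed set $Z\subset X\times X'$ that projects onto both factors and a positive measure $\pi$ on $Z$ such that
\begin{enumerate}
\item[(i)] $|R(x,y)-R'(x',y')|\le\eps$ for all $(x,x'),(y,y')\in Z$,
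\item[(ii)] the marginals of $\pi$ satisfy $\pi_1\le\mu$ and $\pi_2\le\mu'$, and $\max(\mu(X),\mu'(X'))\le\pi(Z)+\eps$.
\end{enumerate}
\end{definition}

By Strassen's theorem, \cite{Strassen}, the infimum of such $\eps$ is comparable to the Gromov--Hausdorff--Prokhorov distance when the latter is small. We fix $\eps$, $Z$ and $\pi$.

Bold letters denote pairs $\pr f=(f,f')$ of functions on $X$ and $X'$. Algebraic operations act componentwise. We put
\[[\pr f]=\sup_{(x,x')\in Z}|f(x)-f'(x')|,\]
and for pairs of kernels $[G,G']$ is the analogous supremum over $Z\times Z$. We use the norms
\begin{gather*}
\|\pr f\|_0=\|f\|_\infty+\|f'\|_\infty,\qquad\|\pr f\|_1=\|f\|_\F+\|f'\|_{\F'}+\eps^{-1/2}[\pr f],\\
\|\pr f\|_2=\|f\|_\D+\|f'\|_{\D'}+\eps^{-1}[\pr f].
\end{gather*}
Then $\|\pr f\|_1\le2\|\pr f\|_2$, and by Lemma \ref{L:D} (i),
\begin{equation}\label{E:tame}
\|\pr f\pr g\|_j\le2\big(\|\pr f\|_0\|\pr g\|_j+\|\pr g\|_0\|\pr f\|_j\big),\quad j=1,2.
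\end{equation}
Condition (ii) gives
\begin{equation}\label{E:volume}
|\mu(h)-\mu'(h')|\le\mu(X)[\pr h]+\eps\|\pr h\|_0.
\end{equation}

By the Hahn--Banach theorem every measure $\rho$ on $X$ is the first marginal of a measure on $Z$ with the same total variation. We call the second marginal $\rho'$ a \emph{transport} of $\rho$. It satisfies
\begin{equation}\label{E:transport}
\|\rho'\|_\M\le\|\rho\|_\M,\qquad\rho'(X')=\rho(X),\qquad|\rho(h)-\rho'(h')|\le[\pr h]\,\|\rho\|_\M.
\end{equation}
Given $f\in\D$, write it as in \eqref{E:potential} with $\rho=Lf$. Define $f'$ by the same formula, with the same constant and with $R'$ and $\rho'$ in place of $R$ and $\rho$. We call $f'$ a \emph{partner} of $f$. Since $\E(f)=-\frac12\iint R\,d\rho\,d\rho$, we obtain
\begin{equation}\label{E:partner}
L'f'=\rho',\qquad[\pr f]\le\frac\eps2\|Lf\|_\M,\qquad\E'(f')\le\E(f)+\frac\eps2\|Lf\|_\M^2.
\end{equation}
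In particular $\|\pr f\|_2\le3\|f\|_\D$. Elements of $\D'$ have partners in $\D$ in the same way.

\begin{lemma}\label{L:pairs}\mbox{}
\begin{enumerate}
\item[(i)] For $f\in\F$ there is $f'\in\F'$ with $\E'(f')\le\E(f)$, $[\pr f]\le(\eps\,\E(f))^{1/2}$ and $\min f\le f'\le\max f$.
\item[(ii)] If $\|\pr f\|_1\le K$ and $\eps^{1/2}\le t\le1$, then there is a pair $\pr f_t$ with
\[\|\pr f-\pr f_t\|_0\le Ct,\qquad\|\pr f_t\|_1\le C,\qquad\|\pr f_t\|_2\le C/t.\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $f$ is not constant. Take $t=\frac14(\eps\,\E(f))^{1/2}$ in Lemma \ref{L:D} (iii), so that $\frac\eps2\|Lf_t\|_\M\le2t$. By \eqref{E:partner} a partner of $f_t$ has energy at most $\E(f)$ and differs from $f$ by at most $3t$ on $Z$. Now truncate it. In (ii) let $\pr f_t$ consist of $f_t$ and a partner, and use \eqref{E:partner}.
\end{proof}

\begin{lemma}\label{L:energy}
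For $f,g\in\D$ and $f',g'\in\D'$ we have
\[|\E(f,g)-\E'(f',g')|\le[\pr f]\|Lg\|_\M+\Big([\pr g]+\frac\eps2\|Lg\|_\M\Big)\|L'f'\|_\M\le\eps\|\pr f\|_2\|\pr g\|_2.\]
\end{lemma}

\begin{proof}
Let $g''$ be a partner of $g$. By \eqref{E:transport}, $|\E(f,g)-\E'(f',g'')|\le[\pr f]\|Lg\|_\M$. Moreover, $|\E'(f',g''-g')|\le\|L'f'\|_\M\|g''-g'\|_\infty$, and \eqref{E:partner} bounds the last factor.
\end{proof}

For a pair $\pr F=(F,F')=\sum_i\pr f_i\otimes\pr g_i$, let $\|\pr F\|_2$ be the infimum of $\sum_i\|\pr f_i\|_2\|\pr g_i\|_2$ over all such finite representations. By \eqref{E:tame} we have $\|\pr F_1\pr F_2\|_2\le16\|\pr F_1\|_2\|\pr F_2\|_2$. Lemma \ref{L:energy} gives
\begin{equation}\label{E:Istable}
|I(F)-I'(F')|\le\eps\|\pr F\|_2.
\end{equation}
If $F$ and $F'$ vanish on the diagonals, we can apply this to $\pr F^2$ and obtain
\begin{equation}\label{E:normstable}
\big|\,\|F\|-\|F'\|\,\big|\le\big(\eps\|\pr F^2\|_2\big)^{1/2}\le4\eps^{1/2}\|\pr F\|_2.
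\end{equation}
The next lemma turns such a comparison of norms into a transfer of vector fields.

\begin{lemma}\label{L:minimax}
Let $\mathcal T=-\mathcal T\subset\HH\times\HH'$ be convex, and suppose that $\|v\|\le\|v'\|+\eta$ for all $(v,v')\in\mathcal T$. Then for each $\xi\in\HH$ there is $\xi'\in\HH'$ with $\|\xi'\|\le\|\xi\|$ and
\[|\langle\xi,v\rangle-\langle\xi',v'\rangle|\le\eta\|\xi\|,\quad(v,v')\in\mathcal T.\]
\end{lemma}

\begin{proof}
The ball $\{\|\xi'\|\le\|\xi\|\}$ is convex and weakly compact. The expression $\langle\xi,v\rangle-\langle\xi',v'\rangle$ is affine and continuous in $\xi'$ and in $(v,v')$. By the minimax theorem, \cite{Sion},
\[\min_{\xi'}\sup_{\mathcal T}\big(\langle\xi,v\rangle-\langle\xi',v'\rangle\big)=\sup_{\mathcal T}\big(\langle\xi,v\rangle-\|\xi\|\|v'\|\big)\le\eta\|\xi\|.\]
The symmetry of $\mathcal T$ gives the bound on the absolute value.
\end{proof}

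\section{Approximation on varying spaces}\label{S:varying}

\subsection{Uniform error estimates}
The following is our main result.

\begin{theorem}\label{T:main}
Let $(X,\mu)$ and $(X',\mu')$ be $\eps$-close compact resistance spaces, and let $\Q$ be a form \eqref{E:Q} on $X$ that is bounded by $K$. Put
\[\eta=\eps^{1/2}\ \text{ if $\E$ is local},\qquad\eta=\eps^{1/4}\ \text{ otherwise}.\]
Then there is a form $\Q'$ of type \eqref{E:Q} on $X'$, bounded by $C$ and with potential a constant multiple of $\mu'$, such that the following hold.
\begin{enumerate}
\item[(i)] Suppose that $z$ is regular for $\Q$, that $\|G_z\|_\infty\le N$ with $N\ge1$, and that $CN\langle z\rangle^3\eta\le1$. Then $z$ is regular for $\Q'$, and
\[[G_z,G'_z]\le CN^2\langle z\rangle^3\,\eta.\]
\item[(ii)] Suppose that all balls of radius $r_0$ in $X$ have measure at least $v>0$, and that $\eps\le\min(r_0,v/2)$. Then
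\[[p_t,p'_t]\le C_v\,e^{C_vt}\,t^{-4}\,\eta,\quad t>0.\]
\end{enumerate}
The constants $C$ and $r_0>0$ depend only on $K$, and $C_v$ depends only on $K$ and $v$.
\end{theorem}

No locality is required of $X'$, which may for instance be a finite network. For more regular coefficients the rate improves, and $\Q'$ may be prescribed.

\begin{theorem}\label{T:regular}
Let $(X,\mu)$ and $(X',\mu')$ be $\eps$-close, and let $\Q$ and $\Q'$ be bounded by $K$. Suppose that $\|\pr a\|_2\le K$ and that $(b,b')$ and $(\hat b,\hat b')$ are finite sums $\sum_i\bar{\pr g}_i\,\partial\pr f_i$ with $\sum_i\|\pr f_i\|_2\|\pr g_i\|_2\le K$. Suppose also that $c=c_0\mu$ and $c'=c_0'\mu'$ with continuous densities and $\|\pr c_0\|_0\le K$. Then (i) and (ii) of Theorem \ref{T:main} hold with $\eta=\eps+[\pr c_0]$.
\end{theorem}

Both theorems rest on the following comparison result.

\begin{proposition}\label{P:compare}
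Let $\Q$, $\Q'$ and gauges $\phi,\psi$ and $\phi',\psi'$ for them be bounded by $K$. Suppose that for some $\eta\ge\eps$ we have $[\pr\phi]+[\pr\psi]\le K\eta$ and
\begin{equation}\label{E:consistent}
|\Q(\phi f,\psi g)-\Q'(\phi'f',\psi'g')|\le K\eta\,\|\pr f\|_2\|\pr g\|_2
\end{equation}
for all pairs $\pr f,\pr g\in\D\times\D'$. Then (i) and (ii) of Theorem \ref{T:main} hold.
\end{proposition}

\begin{proof}
By \eqref{E:volume}, estimate \eqref{E:consistent} holds for $\Q_z$ and $\Q'_z$ with $C\langle z\rangle$ in place of $K$. Let $z$ be regular for $\Q$ with $\|G_z\|_\infty\le N$, and let $(x,x'),(y,y')\in Z$. Suppose that $w'\in\F'$ solves $\Q'_z(\cdot,w')=s\delta_{x'}$ with $s\in\{0,1\}$.

Put $f=G_z(\cdot,y)/\phi$ and $g'=w'/\psi'$, and let $f'$ and $g$ be partners of these functions. By Lemma \ref{L:regularity},
\[\|\pr f\|_2\le CN\langle z\rangle,\qquad\|\pr g\|_2\le C\langle z\rangle(s+\|w'\|_\infty).\]
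The two equations give
\[\Q_z(\phi f,\psi g)=(\psi g)(y),\qquad\Q'_z(\phi'f',\psi'g')=s\,(\phi'f')(x').\]
Moreover, $|(\psi g)(y)-w'(y')|\le C\eta\|\pr g\|_2$ and $|(\phi'f')(x')-G_z(x,y)|\le C\eta\|\pr f\|_2$. Combining these facts we obtain
\begin{equation}\label{E:key}
|w'(y')-sG_z(x,y)|\le CN\langle z\rangle^3\eta\,(s+\|w'\|_\infty).
\end{equation}
Suppose that $CN\langle z\rangle^3\eta\le\frac12$ with this constant. For $s=0$ we get $w'=0$, so $z$ is regular for $\Q'$. For $s=1$ we have $w'=G'_z(x',\cdot)$, and \eqref{E:key} gives first $\|w'\|_\infty\le3N$ and then (i).

For (ii) take $r_0$ from Lemma \ref{L:sector}. If $(x,x')\in Z$, then
\[\mu'(B(x',2r_0))\ge\pi_1(B(x,r_0))\ge v-\eps\ge v/2.\]
So the lemma provides a common sector on which $G_z$ and $G'_z$ are bounded by $C_v$. On this sector \eqref{E:key} gives $[G_z,G'_z]\le C_v\langle z\rangle^3\eta$, with no smallness condition. Inserting this into \eqref{E:contour} proves (ii).
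\end{proof}

We prove Theorem \ref{T:regular}.

\begin{proof}
By \eqref{E:leibniz}, $\langle\bar g\,\partial f,\partial w\rangle=\E(f,gw)-\langle\bar w\,\partial f,\partial g\rangle$. Hence $\phi=\psi=1$ is a gauge bounded by $C$ on both spaces. Estimate \eqref{E:consistent} follows from \eqref{E:Istable} for the first three terms of \eqref{E:Q}, and from \eqref{E:volume} for the last.
\end{proof}

We now prove Theorem \ref{T:main}.

\begin{proof}
Let $\phi,\psi$ be the gauge of Lemma \ref{L:gauge}, and let $B$, $\zeta$, $\rho$ and $\sigma$ be as in Lemma \ref{L:transform}. Choose $a'$, $\phi'$ and $\psi'$ by Lemma \ref{L:pairs} (i). These functions and their reciprocals are bounded by $C$ in $\F'$, and $\|\pr a\|_1+\|\pr\phi\|_1+\|\pr\psi\|_1\le C$. They determine $S'$, $A'$ and $\alpha'$. For $\theta'\in\HH'$ let $B'_{\theta'}$ be the form \eqref{E:B} on $X'$. Throughout the proof $\pr f$ and $\pr g$ range over the pairs with $\|\pr f\|_2,\|\pr g\|_2\le1$.

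We first find $\theta_0\in\HH'$ with $\|\theta_0\|\le C$ and
\begin{equation}\label{E:step1}
|B(f,g)-B'_{\theta_0}(f',g')|\le C\eta.
\end{equation}

\emph{Step 1: the local case.} By \eqref{E:local} and \eqref{E:normstable} we have $\|\partial f\,\partial g\|=0$ and $\|\partial f'\,\partial g'\|\le C\eps^{1/2}$. In view of \eqref{E:remainder} it suffices to compare the terms $\langle\bar\alpha\,\partial f,\partial g\rangle$ and $\langle\zeta,f\wedge g\rangle$ with their counterparts on $X'$.

Replace $\pr\alpha$ by the pair $\pr\alpha_t$ of Lemma \ref{L:pairs} (ii) and use \eqref{E:Istable}. With $t=\eps^{1/2}$ this gives
\[|\langle\bar\alpha\,\partial f,\partial g\rangle-\langle\bar\alpha'\,\partial f',\partial g'\rangle|\le C(t+\eps/t)\le C\eps^{1/2}.\]
By \eqref{E:normstable}, the convex hull of all pairs $\pr f\wedge\pr g$ satisfies the hypothesis of Lemma \ref{L:minimax} with error $C\eps^{1/2}$. So there is $\zeta_0\in\HH'$ with $\|\zeta_0\|\le C$ and
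\[|\langle\zeta,f\wedge g\rangle-\langle\zeta_0,f'\wedge g'\rangle|\le C\eps^{1/2}.\]
Then $\theta_0=(\zeta_0-\bar a'A')/S'$ satisfies \eqref{E:step1}.

\emph{Step 2: the general case.} Let $t=\eps^{1/4}$, and write
\begin{equation}\label{E:Bsplit}
B(f,g)=I(\bar aS\,\partial f\,\partial g)-I(\bar aA\,f\wedge g)-\langle\theta,\ S\,f\wedge g-A\,\partial f\,\partial g\rangle.
\end{equation}
The first two terms are fixed linear combinations of expressions
\[I((h\otimes k)\,\partial f)=\tfrac12\langle h\wedge k,\partial f\rangle\]
and of the same expressions with $g$ in place of $f$, where $\|\pr h\|_1,\|\pr k\|_1\le C$. By \eqref{E:wedge} and antisymmetry,
\[|\langle h\wedge k,\partial f\rangle|\le C\|f\|_\D\min\big(\|h\|_\F\|k\|_\infty,\ \|h\|_\infty\|k\|_\F\big).\]
So replacing first $\pr k$ by $\pr k_t$ and then $\pr h$ by $\pr h_t$ changes these expressions by at most $Ct$ on either space. By \eqref{E:Istable}, the first two terms in \eqref{E:Bsplit} therefore differ from their counterparts on $X'$ by at most $C(t+\eps/t^2)\le C\eps^{1/4}$.

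Let $\mathcal T$ be the convex hull of all pairs $\pr S\,\pr f\wedge\pr g-\pr A\,\partial\pr f\,\partial\pr g$. Each $\pr v\in\mathcal T$ has the form $\pr S\pr F_1-\pr A\pr F_2$, where $\|\pr F_j\|_2\le C$ and the components of $\pr F_j$ vanish on the diagonals and have seminorms at most $C$. Define $\pr S_t$, $\pr A_t$ and $\pr v_t$ by using $\pr\phi_t,\pr\psi_t$ in place of $\pr\phi,\pr\psi$. Then $\|v-v_t\|+\|v'-v'_t\|\le Ct$.

By \eqref{E:tame}, the pairs $\pr\phi_t^2$, $\pr\phi_t\pr\psi_t$ and $\pr\psi_t^2$ have $\|\cdot\|_2$-norm at most $C/t$. Hence $\pr S_t^2$, $\pr S_t\pr A_t$ and $\pr A_t^2$ have norm at most $C/t^2$, and so does $\pr v_t^2$. The first inequality in \eqref{E:normstable} now gives
\[\|v\|\le\|v'\|+C(t+\eps^{1/2}/t)\le\|v'\|+C\eps^{1/4}.\]
Lemma \ref{L:minimax}, applied to $\theta$, yields $\theta_0$ with \eqref{E:step1}.

\emph{Step 3: correcting the divergence.} In both cases let $\zeta_0=\bar a'A'+S'\theta_0$. Taking $\pr g$ constant in \eqref{E:step1} shows that $|\rho(f)-\langle\zeta_0,\partial f'\rangle|\le C\eta$. Let $\rho'$ be a transport of $\rho$. Since $\rho'(X')=0$, there is $\gamma\in\F'$ that vanishes at some point $o'$ and satisfies
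\[\E'(\gamma,h)=\langle\zeta_0,\partial h\rangle-\rho'(h),\quad h\in\F'.\]
We have $\E'(\gamma)\le C$, and $|\E'(\gamma,f')|\le C\eta$ by \eqref{E:transport}. Apply this, after normalization, to a solution $f'$ of $L'f'=\delta_{x'}-\delta_{o'}$ with $f'(o')=0$ and to a partner $f$. We find $\|\gamma\|_\infty\le C\eta$.

Put $\theta'=\theta_0-\partial\gamma/S'$. Then $\|\theta'\|\le C$, and $\zeta'=\zeta_0-\partial\gamma$ satisfies $\langle\zeta',\partial\,\cdot\,\rangle=\rho'$. By \eqref{E:wedge},
\[B'_{\theta'}(f',g')-B'_{\theta_0}(f',g')=\E'(f',\gamma g')-\E'(g',\gamma f')-\langle k\,\partial f',\partial g'\rangle,\]
where $k$ is the symmetric continuous function $A'\,\partial\gamma/S'$. Each term on the right is bounded by $C\|\gamma\|_\infty$. So \eqref{E:step1} holds for $\theta'$ as well.

\emph{Step 4: the zero order term.} Let $\sigma'$ be a transport of $\sigma$, and define $\ell'\in(\F')^*$ by solving \eqref{E:sigma} on $X'$. Its norm is at most $C$. Let $\Q'$ be the form \eqref{E:Q2} with data $a'$, $\theta'$ and $\ell'$. As noted after \eqref{E:Q2}, it is of type \eqref{E:Q} with potential a multiple of $\mu'$, and it is bounded by $C$.

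By Lemma \ref{L:transform}, the functions $\phi',\psi'$ form a gauge for $\Q'$ that is bounded by $C$. Since $|\sigma(fg)-\sigma'(f'g')|\le C\eps$, formula \eqref{E:transform} gives \eqref{E:consistent} with $C$ in place of $K$. Proposition \ref{P:compare} completes the proof.
\end{proof}

\subsection{Norm resolvent convergence and convergence in energy}
Suppose that $(X^{(m)},\mu^{(m)})$ and $(X,\mu)$ are $\eps_m$-close by means of sets $Z_m$, where $\eps_m\to0$. We say that continuous functions $h_m$ on $X^{(m)}$ converge \emph{uniformly} to $h\in C(X)$ if $[(h,h_m)]\to0$. Measures $\nu_m$ converge \emph{weakly} to $\nu$ if their total variations are bounded and $\nu_m(h_m)\to\nu(h)$ for all such sequences.

\begin{corollary}\label{C:sequence}
Let $\Q$ be a form \eqref{E:Q} on $X$, let $z$ be regular for $\Q$, and let $t>0$. Let $\Q^{(m)}$ and $\eta_m$ be given by Theorem \ref{T:main}.
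\begin{enumerate}
\item[(i)] There are isometries $\iota$ and $\iota_m$ of $L^2(X,\mu)$ and $L^2(X^{(m)},\mu^{(m)})$ into a common Hilbert space, depending on $m$, such that
\[\iota_m(z-\LL^{(m)})^{-1}\iota_m^*-\iota(z-\LL)^{-1}\iota^*\qquad\text{and}\qquad\iota_me^{t\LL^{(m)}}\iota_m^*-\iota e^{t\LL}\iota^*\]
have Hilbert--Schmidt norm $O(\eta_m)$.
\item[(ii)] If $\nu_m\to\nu$ weakly, then $u_m=\int G^{(m)}_z(\cdot,y)\,\nu_m(dy)$ converges uniformly to $u=\int G_z(\cdot,y)\,\nu(dy)$, and $\E^{(m)}(u_m)\to\E(u)$. The same holds with heat kernels in place of Green functions.
\item[(iii)] Given measures $c_m\to c$ weakly, the forms $\Q^{(m)}$ can be modified to have potentials $c_m$. Then (i) and (ii) remain true, with some null sequence in place of $\eta_m$.
\end{enumerate}
\end{corollary}

Statement (i) is a quantitative version of generalized norm resolvent convergence, see \cite{PZ} for a comparison of such notions.

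\begin{proof}
For (i) fix $m$ and write $X'=X^{(m)}$. Equip the disjoint union of $Z$, $X$ and $X'$ with the measures $\pi$, $\mu-\pi_1$ and $\mu'-\pi_2$. Let $\iota f$ equal $f(x)$ at $(x,x')\in Z$, equal $f$ on $X$, and vanish on $X'$. Define $\iota_m$ symmetrically. The kernels of the two differences are $O(\eta_m)$ on $Z\times Z$. They are uniformly bounded on the complement, which has measure $O(\eps_m)$. This proves (i).

For (ii), let $(x_m,x'_m)\in Z_m$ with $x_m\to x$. Then $G^{(m)}_z(x'_m,\cdot)\to G_z(x,\cdot)$ uniformly, so $u_m(x'_m)\to u(x)$. By compactness of $X$ this gives uniform convergence. The same argument applies to heat kernels.

Let $\phi_m,\psi_m$ be the gauges from the proof of Theorem \ref{T:main}. We claim that
\begin{equation}\label{E:claim}
\E^{(m)}(\phi_mf_m)\to\E(\phi f)
\end{equation}
whenever $f\in\D$, $\sup_m\|f_m\|_{\D^{(m)}}<\infty$ and $f_m\to f$ uniformly. To see this, let $h\in\D$ have partners $h_m$. Lemma \ref{L:energy} gives $\E^{(m)}(h_mf_m)\to\E(hf)$ and $\E^{(m)}(h_m)\to\E(h)$. By \eqref{E:transport} we have $\E^{(m)}(\phi_m,h_m)\to\E(\phi,h)$. Since $\E^{(m)}(\phi_m)\le\E(\phi)$, it follows that
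\[\limsup_m\|\phi_m-h_m\|_{\F^{(m)}}\le\|\phi-h\|_\F.\]
The right hand side can be made arbitrarily small, and \eqref{E:claim} follows.

By Lemma \ref{L:regularity} the claim applies to $f_m=u_m/\phi_m$. In the parabolic case we use the lemma with $z=0$ and right hand side $-\partial_tu_m\,\mu^{(m)}$, whose total variation is bounded by \eqref{E:contour}. This proves (ii).

For (iii), given $0<s<1$, choose $f,g\in\D$ with $\|\phi f-1\|_\F<s$ and $\|\psi g-1\|_\F<s$, and take partners $f_m,g_m$. By \eqref{E:claim} and its analog for $\psi$, the same bounds hold on $X^{(m)}$ for large $m$. Together with \eqref{E:consistent} this gives
\[\limsup_m|\Q^{(m)}(1,1)-\Q(1,1)|\le Cs.\]
Hence $\ell^{(m)}(1)\to c(X)$, and
\[s_m:=\frac{\ell^{(m)}(1)-c_m(X^{(m)})}{\mu^{(m)}(X^{(m)})}\to0.\]
By the remarks after \eqref{E:Q2}, the form $\Q^{(m)}_{s_m}$ can be written with potential $c_m$. It has the same gauge as $\Q^{(m)}$ and satisfies \eqref{E:consistent} with $\eta_m+|s_m|$ in place of $\eta$. So Proposition \ref{P:compare} and the arguments above apply to it.
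\end{proof}

We turn to the setting of \cite[Assumptions 5.1--5.5]{HM}. There the spaces $X^{(m)}$ are topologically embedded in $X$, and we need only the following parts of these assumptions.
\begin{enumerate}
\item[(a)] The spaces $X^{(m)}$ contain finite sets $V_m$ that increase to a dense subset of $X$. Restriction to $X^{(m)}$ preserves the energy of functions that are harmonic outside $V_m$.
\item[(b)] The linear maps $J_m=\ext_mH^{(m)}_m:\F^{(m)}\to\F$ do not increase energy, and $|J_mu-u|\le\tau_m\E^{(m)}(u)^{1/2}$ on $X^{(m)}$ with $\tau_m\to0$.
\item[(c)] The operators $\Phi_m:L^2(X,\mu)\to L^2(X^{(m)},\mu^{(m)})$ are uniformly bounded. For $h\in\F$ we have, in the respective $L^2$-norms, $\|\Phi_mh\|\to\|h\|$, $\|\Phi_mh-h|_{X^{(m)}}\|\to0$ and $\|\Phi_m^*\Phi_mh-h\|\to0$.
\end{enumerate}

\begin{corollary}\label{C:HM}
Assume (a)--(c), and let $\Q$ be a form \eqref{E:Q} with $c=c_0\mu$ and $c_0\in C(X)$. Then there are forms $\Q^{(m)}$ of type \eqref{E:Q}, with potentials $c_0|_{X^{(m)}}\mu^{(m)}$, such that for all regular $z$ and all $t>0$,
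\[J_m(z-\LL^{(m)})^{-1}\Phi_m\to(z-\LL)^{-1}\qquad\text{and}\qquad J_me^{t\LL^{(m)}}\Phi_m\to e^{t\LL}\]
in the norm of bounded operators from $L^2(X,\mu)$ to $\F$.
\end{corollary}

\begin{proof}
Let $\delta_m=\max_xR(x,V_m)$, so that $\delta_m\to0$. Harmonic interpolation on $V_m$ changes $f\in\F$ by at most $(\delta_m\E(f))^{1/2}$. So (a) and (b) give, on $X^{(m)}\times X^{(m)}$,
\[R^{1/2}-2\delta_m^{1/2}\le(R^{(m)})^{1/2}\le R^{1/2}+2\tau_m.\]
By (c) and polarization, $\mu^{(m)}\to\mu$ weakly on $X$. By Strassen's theorem the spaces are therefore $\eps_m$-close with $\eps_m\to0$, by means of sets $Z_m=\{R(x,x')\le r_m\}$ with $r_m\to0$. Take $\Q^{(m)}$ from Corollary \ref{C:sequence} (iii).

Let $f_m\to f$ weakly in $L^2(X,\mu)$. By (c), $(\Phi_mf_m)\mu^{(m)}\to f\mu$ weakly. Let $u_m$ and $u$ be the elliptic or parabolic solutions with these data. Corollary \ref{C:sequence} (ii) and (b) show that $J_mu_m\to u$ uniformly on $X$ and that $\limsup_m\E(J_mu_m)\le\E(u)$. Hence $J_mu_m\to u$ in $\F$. The limit operators are compact from $L^2(X,\mu)$ to $\F$, so they also map $(f_m)_m$ to a sequence converging to $u$ in $\F$. Since bounded sequences in $L^2(X,\mu)$ have weakly convergent subsequences, convergence in operator norm follows.
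\end{proof}

\begin{examples}
Theorem \ref{T:regular} applies to the discrete scheme of \cite[Theorem 5.1 and Subsection 6.1]{HM} with its original coefficients. Let $Z$ consist of all $(x,p)$ such that $x$ lies in a cell of level $m$ with vertex $p$, and let $\eps$ be twice the largest diameter of such a cell. The measure $\mu^{(m)}$ used there is the marginal of a coupling with $\mu$ on $Z$.

Piecewise harmonic functions $f$ belong to $\D$ and are Lipschitz by \eqref{E:potential}. Restriction to $V_m$ does not increase $\|Lf\|_\M$, so $\|(f,f|_{V_m})\|_2$ is bounded in $m$. On the standard Sierpinski gasket, with $c_0$ Lipschitz, Green functions and heat kernels therefore converge uniformly at the rate $(3/5)^m$.

Without first order terms, \cite{Oishi} gives the rate $(3/5)^{E_1m}m^{E_2}$, with $E_1\approx0.096$ and $E_2\approx0.87$, for the semigroups applied to Lipschitz functions. The rate $5^{-m/2}$ of \cite{PS} is faster than ours, but it concerns the weaker $L^2$ operator norm.
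\end{examples}

\section{Discrete approximations and restrictions of vector fields}\label{S:discrete}

The coefficients in Theorem \ref{T:main} come from an existence argument. For traces on finite sets we can write them down. Let $X$ be any compact resistance space, let $V\subset X$ be finite and nonempty, and put $\delta=\max_xR(x,V)$. Objects on $V$ carry the index $V$.

Let $H$ denote harmonic extension from $V$. For $f\in\F$ we write $Hf$ for $H(f|_V)$, and for a measure $\nu$ we put $H^*\nu=\nu\circ H$. Let $\F_0=\{f\in\F:f|_V=0\}$. Then
\begin{equation}\label{E:F0}
\E(Hf,k)=\E_V(f,k),\quad k\in\F,\qquad\text{and}\qquad\|k\|_\infty^2\le\delta\,\E(k),\quad k\in\F_0.
\end{equation}
Together with \eqref{E:gamma} the first identity gives
\begin{equation}\label{E:harmonic}
\langle\overline{Hh}\,\partial Hf,\partial Hg\rangle=\langle\bar h\,\partial f,\partial g\rangle_V.
\end{equation}
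The functions $\chi_p=H\mathbf 1_{\{p\}}$ are nonnegative and sum to one. For an antisymmetric function $v$ on $V\times V$ we define
\[Wv=\sum_{p,q\in V}v(p,q)\,\chi_p\otimes\chi_q.\]

\begin{proposition}\label{P:Whitney}
The map $W$ is a contraction from $\HH_V$ to $\HH$. Its adjoint is given by
\[\omega_V(p,q)\,W^*b(p,q)=\langle b,\chi_p\wedge\chi_q\rangle,\]
and $W^*\partial f=\partial(f|_V)$ for all $f\in\F$.
\end{proposition}

Thus $W^*$ is a restriction map defined on all of $\HH$, as asked for in \cite[Remark 5.4]{HM}.

\begin{proof}
Let $h_q=Hv(\cdot,q)$. Since $Wv$ vanishes on the diagonal, $Wv(x,y)=\sum_q\chi_q(y)\,\partial h_q(x,y)$. Jensen's inequality, \eqref{E:I} and \eqref{E:harmonic} give
\[\|Wv\|^2\le\sum_q\langle\bar\chi_q\,\partial h_q,\partial h_q\rangle=\sum_q\frac12\sum_p\omega_V(p,q)\,v(p,q)^2=\|v\|_V^2.\]
The formula for $W^*$ follows from the definition of $W$. The contraction $W$ maps $\partial(f|_V)$ to $\partial Hf$ and preserves its norm, so $W^*\partial Hf=\partial(f|_V)$. For $k\in\F_0$ we have $\langle\chi_p\wedge\chi_q,\partial k\rangle=0$ by \eqref{E:wedge} and \eqref{E:F0}, so $W^*\partial k=0$.
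\end{proof}

Given $\Q$, let $\partial\beta$ and $\partial\hat\beta$, with $\beta,\hat\beta\in\F_0$, be the orthogonal projections of $b$ and $\hat b$ onto $\partial\F_0$. Define a measure $\kappa$ by
\[\kappa(h)=\langle\overline{h/a}\;\partial\beta,\partial\hat\beta\rangle.\]
It accounts for the interaction of $b$ and $\hat b$ on scales that $V$ does not resolve, and it vanishes if $b=0$ or $\hat b=0$. Let $\Q_V$ be the form \eqref{E:Q} on $V$ with coefficients
\[a|_V,\qquad W^*b,\qquad W^*\hat b,\qquad H^*(c+\kappa).\]

\begin{theorem}\label{T:trace}
Let $\Q$ be bounded by $K$, and let $0$ be regular with $\|G_0\|_\infty\le N$, where $N\ge1$. Suppose that $CN\delta^{1/2}\le1$. Let $\nu$ be a measure, and let $u$ solve $\Q(u,\cdot)=\nu$. Then $\Q_V(u_V,\cdot)=H^*\nu$ has a unique solution, and
\[\|u-Hu_V\|_\infty\le CN^2\delta^{1/2}\|\nu\|_\M,\qquad\E(u-Hu_V)\le\E(u-Hu)+CN^4\delta\,\|\nu\|_\M^2.\]
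If $\hat b=0$, then also $\E(u-Hu)\le CN^2\delta\,\|\nu\|_\M^2$.
\end{theorem}

The term $\E(u-Hu)$ is the error of the best approximation of $u$ by functions harmonic outside $V$. The theorem applies to arbitrary finite subsets of the Sierpinski carpet with its standard form.

\begin{proof}
By \eqref{E:garding}, $\|u\|_\F\le CN\|\nu\|_\M$. Let $w=Hw$ and $e=u-Hu$. We write $\approx$ for equality up to an error of at most $CN\delta^{1/2}\|\nu\|_\M\|w\|_\F$, and we claim that
\begin{equation}\label{E:residual}
\Q_V(u|_V,w|_V)\approx\nu(w).
\end{equation}
We repeatedly use \eqref{E:leibniz} and discard terms in which an element of $\F_0$ is not differentiated. These are small by \eqref{E:F0}.

For the principal part, \eqref{E:harmonic} and $\langle\bar a\,\partial e,\partial w\rangle\approx\E(ae,w)=0$ give
\[\langle\bar a\,\partial u,\partial w\rangle_V\approx\langle\bar a\,\partial Hu,\partial w\rangle\approx\langle\bar a\,\partial u,\partial w\rangle.\]
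For the first order terms let $r=H(uw)-wHu\in\F_0$. By \eqref{E:leibniz},
\[W(\bar w\,\partial u)=\bar w\,\partial Hu+\tfrac12\partial r,\qquad W(\bar u\,\partial w)=\overline{Hu}\,\partial w+\tfrac12\partial r.\]
By \eqref{E:gamma} and \eqref{E:F0} we have $\E(r)=2\langle\bar r\,\partial w,\partial Hu\rangle$, and therefore $\E(r)\le4\delta\,\E(u)\E(w)$. Altogether,
\[\Q_V(u|_V,w|_V)\approx\Q(u,w)+\langle b,\bar w\,\partial e\rangle-\kappa(uw).\]
To treat the remaining terms put $k=w\beta/a\in\F_0$. Then
\[\langle b,\bar w\,\partial e\rangle\approx\langle b,\partial(we)\rangle=\E(\beta,we)\approx\E(w\beta,e)=\E(ak,u)\approx\langle\bar a\,\partial u,\partial k\rangle.\]
The equation $\Q(u,k)=\nu(k)$ gives
\[\langle\bar a\,\partial u,\partial k\rangle\approx\langle\hat b,\bar u\,\partial k\rangle\approx\langle\hat b,\partial(uk)\rangle=\E(\hat\beta,\beta uw/a)\approx\kappa(uw).\]
This proves \eqref{E:residual}.

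Now let $g$ be a function on $V$, and put $s=\sup\{|\Q_V(f,g)|:\|f\|_{\F_V}\le1\}$. Applying \eqref{E:residual} with $w=Hg$ and unit point masses $\nu$ on $V$ gives
\[\|g\|_\infty\le CN\big(s+\delta^{1/2}\|g\|_{\F_V}\big).\]
The form $\Q_V$ is bounded by $C$, so \eqref{E:garding} gives $\|g\|_{\F_V}\le C(s+\|g\|_\infty)$. Under the assumption on $\delta$ it follows that $\|g\|_{\F_V}\le CNs$. As $\F_V$ is finite dimensional, the map $f\mapsto\Q_V(f,\cdot)$ has an inverse of norm at most $CN$. By \eqref{E:residual},
\[\|u|_V-u_V\|_{\F_V}\le CN^2\delta^{1/2}\|\nu\|_\M.\]
Both estimates now follow from \eqref{E:F0}.

If $\hat b=0$, then Lemmas \ref{L:gauge} and \ref{L:regularity} give $\|Lu\|_\M\le CN\|\nu\|_\M$. The last statement follows from $\E(e)=\E(u,e)\le\|Lu\|_\M(\delta\,\E(e))^{1/2}$.
\end{proof}

\section{Optimality of the exponents}\label{S:optimal}

\subsection{Local forms}
Let $X=[0,1]$ carry the Dirichlet integral and Lebesgue measure. Let $\eps=1/n$, and let $X'=\{0,\eps,\dots,1\}$ carry the trace form and the image of $\mu$ under a nearest point map. The two spaces are $\eps$-close by means of $Z=\{|x-x'|\le\eps/2\}$.

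\begin{proposition}\label{P:half}
The order $\eps^{1/2}$ in Theorem \ref{T:main} and the order $\delta^{1/2}$ of the uniform estimate in Theorem \ref{T:trace} cannot be improved. In Theorem \ref{T:main} no larger exponent is possible even for a fixed form on $[0,1]$.
\end{proposition}

\begin{proof}
For a strictly positive $\phi\in\F$ let $a=1$, $b=0$, $c=0$ and $\hat b=\phi^{-1}\partial\phi$. Then $\Q(\phi,\cdot)=0$, so that
\[\phi=z\int G_z(\cdot,y)\phi(y)\,dy=\int p_t(\cdot,y)\phi(y)\,dy.\]
The points $0$ and $\eps/2$ both correspond to $0\in X'$. Hence every kernel $G'$ on $X'$ satisfies
\[|\phi(\eps/2)-\phi(0)|\le2|z|\,\|\phi\|_\infty\,[G_z,G'],\]
and the same holds for heat kernels without the factor $|z|$.

Take $\phi(x)=1+\eps^{-1/2}(\eps/2-|x-\eps/2|)_+$. Then $\E(\phi)=1$, so $\Q$ is bounded independently of $\eps$, and Lemma \ref{L:sector} provides $z$ and $N$ independent of $\eps$. The left hand side above equals $\eps^{1/2}/2$. Also, no function that is linear on $[0,\eps]$ is uniformly closer to $\phi$ than $\eps^{1/4}\cdot\eps^{1/4}/4=\eps^{1/2}/4$. This settles Theorem \ref{T:trace}, applied to $\Q_z$ and $\nu=z\phi\mu$.

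The fixed function $\phi(x)=1+\sqrt x/\log(e/x)$ belongs to $\F$, and it gives a lower bound of order $\eps^{1/2}/\log(1/\eps)$.
\end{proof}

In the same example without lower order terms, $G_z(\cdot,0)$ has slope $-1$ at $0$. So the order $\eps$ in Theorem \ref{T:regular} is optimal as well.

\subsection{Non-local forms}
One might expect the rate $\eps^{1/2}$ to hold without locality. Two networks with eight vertices show that it does not.

\begin{proposition}\label{P:quarter}
There are constants $K$, $N$ and $z>0$ with the following property. For each small $\eps$ there are $\eps$-close finite networks $X$ and $X'$, and a form $\Q$ on $X$ bounded by $K$ with $\|G_z\|_\infty\le N$, such that
\[[G_z,G'_z]\ge c(K')\,\eps^{1/4}\]
for every form $\Q'$ on $X'$ that is bounded by $K'$ and for which $z$ is regular. Here $c(K')>0$ depends only on $K'$.
\end{proposition}

\begin{proof}
Let $0<r\le\frac12$, and let both spaces be the set $\mathbb Z_4\times\{\pm1\}$ with counting measure. In both networks the \emph{rungs} $\{(j,1),(j,-1)\}$ have conductance $r^{-2}$. In $X'$ each $(j,s)$ is joined to $(j+1,s)$ with conductance one. The same holds in $X$, except that $(0,s)$ is joined to $(1,-s)$ instead of $(1,s)$. Writing $D_jf=f(j,1)-f(j,-1)$, we have
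\[\E(f,g)-\E'(f,g)=D_0f\,D_1g+D_0g\,D_1f.\]
Let $Lf=L'g=\delta_x-\delta_y$. Then the left hand side equals $R'(x,y)-R(x,y)$. By \eqref{E:potential} the functions $f$ and $g$ are $1$-Lipschitz for $R$ and $R'$, respectively, so $|D_jf|,|D_jg|\le r^2$. Hence the spaces are $\eps$-close with $Z$ the diagonal and $\eps=2r^4$.

On $X$ let $a=1$, $c=0$ and $b=-\hat b=\theta$, where
\[\theta((j,1),(j,-1))=-2r,\qquad\theta((0,s),(1,-s))=s,\]
and $\theta=0$ on the other edges. Then $\|\theta\|^2=18$, and Lemma \ref{L:sector} provides $z$ and $N$ independent of $r$.

Let $u_j(j,s)=1+rs$ and $w_j(j,s)=1-rs$, and let both functions vanish off the rung $j$. The contribution of this rung to $\Q(u_j,g)$ and to $\Q(g,w_j)$ is $2(g(j,1)+g(j,-1))$. So $\Q_z(u_j,\cdot)$ and $\Q_z(\cdot,w_j)$ have total variation $O(1)$. Here and below, implied constants depend only on $K'$.

For a form $\mathcal P$ of type \eqref{E:Q2} put
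\[\Sigma(\mathcal P)=\sum_{j\in\mathbb Z_4}(-1)^j\big(\mathcal P(u_j,w_{j+1})+\mathcal P(u_{j+1},w_j)\big).\]
Only the edges of conductance one contribute. An edge from $x=(j,s)$ to $y=(j+1,s')$ contributes $(-1)^{j+1}$ times
\[(\bar a+\theta)(x,y)\,(1+rs)(1-rs')+(\bar a-\theta)(x,y)\,(1+rs')(1-rs).\]
If $s'=s$, this equals $2(1-r^2)\bar a(x,y)$. The alternating sum of $\bar a'$ around a cycle of length four vanishes, so $\Sigma(\Q'_z)=0$ for every $\Q'$. On $X$ the two twisted edges give $\Sigma(\Q_z)=-8r-8r^2$.

Let $\Delta=[G_z,G'_z]$. We may assume that $\Delta\le r$. It now suffices to show that
\begin{equation}\label{E:entries}
\Q'_z(u,w)-\Q_z(u,w)=O(\Delta)\quad\text{for }u=u_i,\ w=w_j,\ i\ne j,
\end{equation}
because this implies $8r=O(\Delta)$.

Put $\nu=\Q_z(u,\cdot)$ and $\hat\nu=\Q_z(\cdot,w)$, and solve $\Q'_z(u',\cdot)=\nu$ and $\Q'_z(\cdot,w')=\hat\nu$. Then $e=u-u'$ and $k=w-w'$ are $O(\Delta)$, and
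\begin{equation}\label{E:ek}
\Q'_z(e,k)=\Q'_z(u,w)-\Q_z(u,w)-\nu(k).
\end{equation}
Let $a_n\ge1/K'$ be the value of $\bar a'$ on the rung $n$. Since $\E'(f)^{1/2}=O(r^{-1}\|f\|_\infty)$, we have for all $f$ and $g$
\begin{equation}\label{E:leading}
\Q'_z(f,g)=r^{-2}\sum_na_n\,D_nf\,D_ng+O\big(r^{-1}\|f\|_\infty\|g\|_\infty\big).
\end{equation}
Let $n\ne i$ and $g=\mathbf 1_{\{(n,1)\}}$. Only edges of conductance one contribute to $\Q'_z(u,g)$, so $\Q'_z(e,g)=\Q'_z(u,g)-\nu(g)=O(1)$. By \eqref{E:leading} and $\Delta\le r$ this gives $D_ne=O(r^2)$. In the same way $D_nk=O(r^2)$ for $n\ne j$.

Since $i\ne j$, each product $D_ne\,D_nk$ is $O(r^2\Delta)$. Hence $\Q'_z(e,k)=O(\Delta)$ by \eqref{E:leading}, and \eqref{E:entries} follows from \eqref{E:ek}.
\end{proof}

\subsection{Remarks on the scope of the results}
Proposition \ref{P:quarter} concerns estimates that are uniform over all spaces. Particular approximations of a non-local form can converge faster, as Theorem \ref{T:trace} shows. The powers of $\langle z\rangle$ and $t$ in Theorem \ref{T:main} are not claimed to be optimal, and the convergence in energy in Corollaries \ref{C:sequence} and \ref{C:HM} comes without a rate. As in \cite[Theorem 5.2]{HM}, the coefficient $a$ is a scalar function of finite energy. We have not treated non-compact spaces, nonlinear first order terms or the convergence of processes in path space.

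\end{document}
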